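\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{statA}{Statement A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Riesz bases in small Fock spaces]{Riesz bases of reproducing kernels in small Fock spaces: a corrected criterion with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF^2_\varphi$ be the Fock space with weight $\varphi(z)=(\log^+|z|)^{1+\beta}$, $0<\beta\le1$. Kellay and Omari stated a description of its Riesz bases of normalized reproducing kernels for $\beta<1$. We show that their statement is false for every $\beta\in(0,1)$: its conditions are neither sufficient nor necessary. We give the correct description, with a short self-contained proof that works with Taylor coefficients and needs no reference basis of kernels. For $\beta=1$ the same proof gives the theorem of Baranov, Dumont, Hartmann and Kellay.
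\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Given a radial weight $\varphi$, the Fock space $\cF^2_\varphi$ consists of the entire functions $f$ with $f\e^{-\varphi}\in L^2(\C)$. For $\varphi(z)=|z|^2$, the density theorems of Seip and Wallst\'en \cite{S,SW} rule out Riesz bases of normalized reproducing kernels. Borichev and Lyubarskii \cite{BL} found that such bases do exist for
\[
\varphi(z)=(\log^+|z|)^{1+\beta},\qquad 0<\beta\le 1,
\]
which are the weights considered here. Existence in more general radial spaces was studied by Baranov, Belov and Borichev \cite{BBB} and by Isaev and Yulmukhametov \cite{IY}. For $\beta=1$, Baranov, Dumont, Hartmann and Kellay \cite{BDHK} described all these bases by a condition of Kadets--Avdonin type, and Mironov \cite{Mi} gave a streamlined treatment covering all exponents $p>0$. For $\beta<1$, a description of the same form is the main theorem of Kellay and Omari \cite[Theorem 1.1]{KO}. It reappears as a special case of \cite[Theorem 1.1]{KO2}.

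Our aim was a simpler proof of the theorem of \cite{KO}. \emph{That theorem cannot be proved as stated, because both of its implications are false.} We give counterexamples, for which we know no earlier reference, and prove a necessary and sufficient condition to replace it. The parts of the original statement that remain true follow as a corollary.

\subsection{Description of Riesz bases of $\cF^2_\varphi$}
We write $\|f\|$ for the norm of $f\e^{-\varphi}$ in $L^2(\C)$, $K_z$ for the reproducing kernel at $z$, and $\Bbbk_z=K_z/\|K_z\|$. As in \cite{KO}, $\Gamma=\{\gamma_n\}_{n\ge0}$ is a sequence with $0<|\gamma_0|\le|\gamma_1|\le\cdots$. The system $\cK_\Gamma=\{\Bbbk_{\gamma_n}\}$ is a {\it Riesz basis} if it is complete and $\|\sum c_n\Bbbk_{\gamma_n}\|^2\asymp\sum|c_n|^2$ for finite sums. Equivalently,
\[
T:f\longmapsto\big(f(\gamma_n)/\|K_{\gamma_n}\|\big)_{n\ge0}
\]
is an isomorphism of $\cF^2_\varphi$ onto $\ell^2$. We call $\Gamma$ {\it $d$-separated} if $\inf_{k\ne n}d(\gamma_k,\gamma_n)>0$, where $d(z,w)=|z-w|/(1+\min(|z|,|w|))$. Since $|\gamma_n|\ge|\gamma_0|>0$, this is the same as
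\begin{equation}\label{sep}
\inf_{k\ne n}|1-\gamma_k/\gamma_n|>0.
\end{equation}

Put
\[
u(x)=\Big(\frac{1+x}{1+\beta}\Big)^{1/\beta}\quad(x\ge-1),\qquad u_n=u(n),\qquad \delta_n=\log|\gamma_n|-u_n .
\]
In this notation, \cite[Theorem 1.1]{KO} reads as follows.

\begin{statA}
Let $0<\beta<1$. Then $\cK_\Gamma$ is a Riesz basis if and only if
\begin{itemize}
\item[(A1)] $\Gamma$ is $d$-separated,
\item[(A2)] $\delta_n=O\big((1+n)^{1/\beta-1}\big)$,
\item[(A3)] for some $N\ge1$, $\displaystyle\ \Delta_N:=\limsup_{n\to\infty}\frac1{u_{n+N}-u_n}\Big|\sum_{k=n+1}^{n+N}\delta_k\Big|<\frac12$.
\end{itemize}
\end{statA}

For the correct criterion we need the averages
\[
v_n=\int_{n-1}^{n}u(x)\dd x=\beta\big(u_n^{1+\beta}-u_{n-1}^{1+\beta}\big),\qquad n\ge0.
\]
Let $h_n$ be half the length of $[v_n,v_{n+1}]$, and measure $\log|\gamma_n|$ from the midpoint of this interval:
\[
h_n=\frac{v_{n+1}-v_n}2,\qquad \eta_n=\log|\gamma_n|-\frac{v_n+v_{n+1}}2 .
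\]

\begin{thm}\label{main}
Let $0<\beta\le1$. The system $\cK_\Gamma$ is a Riesz basis for $\cF^2_\varphi$ if and only if
\begin{itemize}
\item[(1)] $\Gamma$ is $d$-separated,
\item[(2)] $\sup_n\big(|\eta_n|-h_n\big)<\infty$,
\item[(3)] for some $N\ge1$, $\displaystyle\ \limsup_{n\to\infty}\bigg(\Big|\sum_{k=n+1}^{n+N}\eta_k\Big|-\sum_{k=n+1}^{n+N}h_k\bigg)<0$.
\end{itemize}
\end{thm}

For $\beta=1$ we have $\eta_n=\delta_n$ and $h_n=1/4$. Then (1)--(3) coincide with (A1)--(A3), and we recover \cite[Theorem 1.1]{BDHK}.

\subsection{Counterexamples to Statement A}
Let $\beta<1$ and $\ell_n=u'(n)\asymp(1+n)^{1/\beta-1}$, so that $\ell_n\to\infty$. Since $u'(n+s)\sim\ell_n$ uniformly for bounded $s$, we have, for fixed $s\neq0$,
\begin{equation}\label{asym}
u(n+s)-u_n\sim s\ell_n,\qquad u_n-v_n\sim v_{n+1}-u_n\sim h_n\sim\frac{\ell_n}2,\qquad \eta_n=\delta_n+o(\ell_n).
\end{equation}
Thus (A2) and (A3) are what one gets from (2) and (3) by comparing $\eta$ with $h$ through quotients instead of differences. Because $h_n\to\infty$, this changes the meaning of both conditions.

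\begin{thm}\label{counter}
Let $0<\beta<1$.
\begin{itemize}
\item[(i)] The sequence $\gamma_{2j}=\e^{u(2j)}$, $\gamma_{2j+1}=\e^{u(2j+1/4)}$, $j\ge0$, satisfies {\rm(A1)--(A3)}. However, $\|\Bbbk_{\gamma_{2j}}-\Bbbk_{\gamma_{2j+1}}\|\to0$, so $\cK_\Gamma$ is not a Riesz basis.
\item[(ii)] For real $c$, the sequence $\gamma_n=\e^{v_{n+1}+c}$ has $\Delta_N=1/2$ for every $N$, so {\rm(A3)} fails. However, $\cK_\Gamma$ is a Riesz basis if (and only if) $c<0$.
\end{itemize}
\end{thm}

By (ii), no condition that is insensitive to bounded changes of $(\delta_n)$ can replace (A2) and (A3). The following parts of Statement A are true.

\begin{coro}\label{cor}
Let $0<\beta<1$.
\begin{itemize}
\item[(i)] If $\cK_\Gamma$ is a Riesz basis, then {\rm(A1)} and {\rm(A2)} hold, and $\Delta_N\le1/2$ for every $N$.
\item[(ii)] If {\rm(A1)} and {\rm(A3)} hold, then $\cK_\Gamma$ is a Riesz basis if and only if {\rm(2)} holds. In particular, {\rm(A1)} and $\Delta_1<1/2$ imply that $\cK_\Gamma$ is a Riesz basis.
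\end{itemize}
\end{coro}

\subsection{Remarks}\

{\bf 1.} The argument in \cite[Section 3]{KO} breaks at two places. In the proof of sufficiency, terms of order $u_n^{1-\beta}\asymp\ell_n$ in the exponent $\Theta(n,m)$ are absorbed into $o(|u_n-u_{m+i}|)$. Near the diagonal they are not of smaller order, and they are unbounded. In the proof of necessity, the last choice of $n_N$ requires $\Delta_N>1/2$, which leaves out the case $\Delta_N=1/2$.

\smallskip
{\bf 2.} The arguments in \cite{BDHK,KO,Mi} first show that a reference sequence gives a basis. They compare canonical products with $\e^{\varphi}$ in the whole plane, and then estimate the matrix of values of the Lagrange functions at the reference points. We keep from \cite{BDHK} the Lagrange functions, the standard factorization of lacunary products (see also \cite[Lemma 1]{Mi}), and the idea of proving exponential decay off the diagonal. But we expand in monomials, so no reference basis and no comparison with $\e^\varphi$ are needed. The weight enters only through the ratios $\|z^n\|/\|z^{n-1}\|$. Apart from one use of Laplace's method, the tools are the formulas of Cauchy and Jensen and Hadamard's factorization theorem.

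\smallskip
{\bf 3.} The comparison of kernels with monomials is due to Borichev and Lyubarskii \cite{BL}, and norms of monomials are also the basic data in \cite{IY}. Our proof that (2) is necessary is a form of the min--max principle. The last step in the proof of (3) is the familiar argument behind Datko's stability theorem \cite{D}.

\smallskip
{\bf 4.} The invertibility criteria of Belov, Mengestie and Seip for discrete Hilbert transforms apply to these spaces once one basis of kernels is known \cite[Section 2.6]{BMS}. We expect that Theorem \ref{main} can also be extracted from their work, which we do not use.

\medskip
Section 2 contains three lemmas. Theorem \ref{main} is proved in Section 3, and Theorem \ref{counter} and Corollary \ref{cor} in Section 4. Section 5 comments on other weights and on the uniform norm.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the indices and variables involved, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constant may depend on $\beta$ and $\Gamma$.

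\section{Key lemmas and preliminary results}

\subsection{Norms of monomials and of reproducing kernels}
Integration in polar coordinates shows that the functions $e_n(z)=z^n/\|z^n\|$, $n\ge0$, form an orthonormal basis of $\cF^2_\varphi$. Hence $K_z=\sum_k\overline{e_k(z)}\,e_k$, and $\|K_z\|$ depends only on $|z|$. Set
\[
r_n=\|z^n\|/\|z^{n-1}\|,\qquad\text{so that}\qquad z\,e_{n-1}(z)=r_n\,e_n(z),\quad n\ge1.
\]
The moment computation below is standard; compare \cite[Lemma 3.1]{BBB}.

\begin{lem}\label{moments}
We have $\log r_n=v_n+o(1)$, and there is $Q>1$ with $r_{n+1}\ge Qr_n$ for all $n\ge1$.
\end{lem}

\begin{proof}
For $|z|>1$ substitute $|z|=\e^{u_nx}$. Since $n+1=(1+\beta)u_n^\beta$, we get
\[
\|z^n\|^2=\frac{\pi}{n+1}+2\pi u_n\int_0^\infty\exp\Big(2u_n^{1+\beta}\big[(1+\beta)x-x^{1+\beta}\big]\Big)\dd x .
\]
The function in square brackets is concave, with a nondegenerate maximum equal to $\beta$ at $x=1$. Laplace's method gives $\|z^n\|^2\sim c_\beta\,u_n^{(1-\beta)/2}\exp\big(2\beta u_n^{1+\beta}\big)$ with $c_\beta>0$. As $u_n\sim u_{n-1}$, it follows that $r_n\sim\e^{v_n}$.

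Since $u$ is convex and increasing, $h_n\ge h_0>0$, so $\liminf r_{n+1}/r_n>1$. Finally, $r_{n+1}>r_n$ for every $n$, by the strict Cauchy--Schwarz inequality $\|z^n\|^2<\|z^{n-1}\|\,\|z^{n+1}\|$.
\end{proof}

Since $e_k(z)/e_{k-1}(z)=z/r_k$, the lemma gives, for $z\ne0$ and $j\ge1$,
\begin{equation}\label{ratio}
\Big|\frac{e_{n+j}(z)}{e_n(z)}\Big|\le\Big(\frac{|z|}{r_{n+1}}\Big)^jQ^{-j(j-1)/2},\qquad
\Big|\frac{e_{n-j}(z)}{e_n(z)}\Big|\le\Big(\frac{r_n}{|z|}\Big)^jQ^{-j(j-1)/2},
\end{equation}
where $j\le n$ in the second inequality. It also gives $\|z^k\|\gtrsim r_1^kQ^{k(k-1)/2}$. The Taylor coefficients of a function in $\cF^2_\varphi$ are $O(1/\|z^k\|)$, so every such function has order zero.

We now restate conditions (2) and (3). Put
\[
a_n=\frac{|\gamma_n|}{r_{n+1}}\quad(n\ge0),\qquad b_n=\frac{r_n}{|\gamma_n|}\quad(n\ge1).
\]
By Lemma \ref{moments}, $\log a_n=\eta_n-h_n+o(1)$ and $\log b_n=-\eta_n-h_n+o(1)$. Hence (2) and (3) are equivalent, respectively, to
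\begin{itemize}
\item[$(2')$] the sequences $(a_n)$ and $(b_n)$ are bounded,
\item[$(3')$] for some $N\ge1$, $\ \limsup_n a_{n+1}\cdots a_{n+N}<1\ $ and $\ \limsup_n b_{n+1}\cdots b_{n+N}<1$.
\end{itemize}

\begin{lem}\label{kernel}
Assume $(2')$. Then
\begin{equation}\label{decay}
|e_k(\gamma_n)|\lesssim2^{-|k-n|}|e_n(\gamma_n)|\quad(k,n\ge0),\qquad |\gamma_k/\gamma_m|\lesssim Q^{k-m}\quad(k<m).
\end{equation}
In particular, $\|K_{\gamma_n}\|\asymp|e_n(\gamma_n)|$ and $T:\cF^2_\varphi\to\ell^2$ is bounded.
\end{lem}

\begin{proof}
Let $M$ bound all $a_n$ and $b_n$. The first estimate follows from \eqref{ratio}, because $M^jQ^{-j(j-1)/2}\lesssim2^{-j}$. For the second, $|\gamma_k|\le Mr_{k+1}\le MQ^{k+1-m}r_m\le M^2Q^{k+1-m}|\gamma_m|$.

Summing over $k$ gives $\|K_{\gamma_n}\|\asymp|e_n(\gamma_n)|$. So the entries $e_k(\gamma_n)/\|K_{\gamma_n}\|$ of the matrix of $T$ are $O(2^{-|k-n|})$, and $T$ is bounded.
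\end{proof}

\subsection{Estimates of the Lagrange functions}
Assume (1) and $(2')$. By \eqref{decay}, we may define entire functions
\[
G_n(z)=\prod_{k\ne n}\Big(1-\frac z{\gamma_k}\Big),\qquad g_n=\|K_{\gamma_n}\|\,\frac{G_n}{G_n(\gamma_n)}.
\]
Their size is governed by the numbers
\[
P_{m,n}=\begin{cases}a_m\cdots a_{n-1},&m<n,\\ 1,&m=n,\\ b_{n+1}\cdots b_m,&m>n.\end{cases}
\]
Two identities follow at once from the definitions:
\begin{equation}\label{ident}
X_m:=\prod_{k<m}\Big|\frac{\gamma_m}{\gamma_k}\Big|=\|1\|\,\frac{|e_m(\gamma_m)|}{P_{0,m}},\qquad
P_{m,n}=\frac{P_{0,n}}{P_{0,m}}\min\Big(1,\Big|\frac{\gamma_n}{\gamma_m}\Big|\Big).
\end{equation}

\begin{lem}\label{lagrange}
Assume {\rm(1)} and $(2')$. Then, for all $m,n\ge0$,
\[
\frac1{2\pi}\int_0^{2\pi}|g_n(\gamma_m\e^{it})|^2\dd t\ \asymp\ P_{m,n}^2\,|e_m(\gamma_m)|^2 .
\]
\end{lem}

\begin{proof}
Let $|z|=|\gamma_m|$. Put $\zeta_k=\gamma_k/z$ for $k<m$ and $\zeta_k=z/\gamma_k$ for $k\ge m$. Then
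\[
|G_n(z)|=X_m\min\big(1,|\gamma_n/\gamma_m|\big)\,\Pi(z),\qquad \Pi(z)=\prod_{k\ne n}|1-\zeta_k| .
\]
We have $|\zeta_k|\le1$, and $\sum_k|\zeta_k|\lesssim1$ by \eqref{decay}. Hence $\Pi\lesssim1$. Each $\log|1-\zeta_k|$ has mean zero on the circle, so $\Pi^2$ has mean at least $1$. Thus the mean of $\Pi^2$ is $\asymp1$.

If $m=n$ and $z=\gamma_n$, then \eqref{sep} keeps every $\zeta_k$, $k\ne n$, away from $1$. So $\big|\log|1-\zeta_k|\big|\lesssim|\zeta_k|$, and $|G_n(\gamma_n)|\asymp X_n$. By Lemma \ref{kernel} and \eqref{ident}, for all $m,n$ and $|z|=|\gamma_m|$,
\[
|g_n(z)|\asymp\frac{|e_n(\gamma_n)|}{X_n}\,X_m\min\big(1,|\gamma_n/\gamma_m|\big)\,\Pi(z)=P_{m,n}\,|e_m(\gamma_m)|\,\Pi(z).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $(\epsilon_n)$ be the standard basis of $\ell^2$.

\medskip
\noindent``$\Longleftarrow$'' Assume (1), $(2')$ and $(3')$. Cut the product $P_{m,n}$ into blocks of length $N$. After a bounded number of bounded factors is discarded, every block is at most a fixed number smaller than $1$. Hence
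\begin{equation}\label{geom}
P_{m,n}\lesssim q^{|m-n|}\qquad\text{for some }q\in(0,1).
\end{equation}

{\it $T$ is onto.} Write the Taylor series of $g_n$ as $\sum_mc_{m,n}e_m$. Cauchy's formula on the circle $|z|=|\gamma_m|$ and Lemma \ref{lagrange} give
\[
|c_{m,n}|\lesssim P_{m,n}\lesssim q^{|m-n|}.
\]
So $S\epsilon_n=g_n$ defines a bounded operator $S:\ell^2\to\cF^2_\varphi$. The operator $T$ is bounded by Lemma \ref{kernel}, and $Tg_n=\epsilon_n$. Therefore $TS=I$.

\smallskip
{\it $T$ is injective.} Suppose that a nonzero $f\in\cF^2_\varphi$ vanishes on $\Gamma$. By Jensen's formula and Lemma \ref{kernel}, with constants depending on $f$,
\[
X_m\lesssim\max_{|z|=|\gamma_m|}|f(z)|\le\|f\|\,\|K_{\gamma_m}\|\lesssim|e_m(\gamma_m)| .
\]
By \eqref{ident} this says that $P_{0,m}\gtrsim1$, which contradicts \eqref{geom}.

\medskip
\noindent``$\Longrightarrow$'' Assume that $T$ is an isomorphism, and let $\kappa=\|T\|\,\|T^{-1}\|$.

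\smallskip
{\it Proof of} (2). If $g$ and $zg$ belong to $\cF^2_\varphi$, then
\[
\big(T(zg)\big)_k=\gamma_k\,(Tg)_k,\qquad \|zg\|^2=\sum_kr_{k+1}^2|\langle g,e_k\rangle|^2 .
\]
Take first $g(z)=\prod_{k<n}(z-\gamma_k)$. Since $(Tg)_k=0$ for $k<n$, we have $|\gamma_n|\,\|Tg\|\le\|T(zg)\|$. Since $g$ has degree $n$, we have $\|zg\|\le r_{n+1}\|g\|$. Hence $|\gamma_n|\le\kappa r_{n+1}$.

Next let $n\ge1$. The space $T^{-1}(\operatorname{span}\{\epsilon_0,\dots,\epsilon_n\})$ has dimension $n+1$, so it contains some $f\ne0$ vanishing to order at least $n$ at the origin. Write $f=zg$; then $g\in\cF^2_\varphi$. Now $r_n\|g\|\le\|f\|$ and $\|Tf\|\le|\gamma_n|\,\|Tg\|$. Hence $r_n\le\kappa|\gamma_n|$. This proves $(2')$.

\smallskip
{\it Proof of} (1). Let $m\ne n$ and $t=\gamma_m/\gamma_n$. The lower Riesz bound and \eqref{decay} give
\[
\|K_{\gamma_n}\|^2\lesssim\big\|K_{\gamma_n}-\bar t^{\,-n}K_{\gamma_m}\big\|^2=\sum_{k}|e_k(\gamma_n)|^2\,|1-t^{k-n}|^2\lesssim\|K_{\gamma_n}\|^2\sum_{j\in\Z}\frac{|1-t^j|^2}{4^{|j|}} .
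\]
The last series tends to $0$ as $t\to1$. So $t$ stays away from $1$, which is \eqref{sep}.

\smallskip
{\it Proof of} (3). Let $f=T^{-1}\epsilon_n$. The entire function $f/G_n$ has no zeros: if $w$ were one, then $f(z)(z-\gamma_n)/(z-w)$ would be a nonzero element of $\cF^2_\varphi$ vanishing on $\Gamma$. As $f$ has order zero, Hadamard's theorem shows that $f$ is a constant multiple of $G_n$. Thus $f=g_n$, and $\|g_n\|\le\|T^{-1}\|$.

Rotations preserve the norm. Applying $T$ to $g_n(\e^{it}z)$, we get
\[
\sum_m\frac{|g_n(\gamma_m\e^{it})|^2}{\|K_{\gamma_m}\|^2}\le\kappa^2,\qquad 0\le t\le2\pi .
\]
Integrate in $t$. By Lemmas \ref{kernel} and \ref{lagrange}, there is a constant $B$ such that $\sum_mP_{m,n}^2\le B$ for every $n$; in particular $P_{m,n}^2\le B$ for all $m,n$. For each $j$ between $m$ and $n$ we have $P_{m,n}=P_{m,j}P_{j,n}$. Summing over these $j$,
\[
\big(1+|m-n|\big)P_{m,n}^2=\sum_jP_{m,j}^2P_{j,n}^2\le B^2 .
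\]
So $(3')$ holds for any integer $N\ge B^2$. \qed

\section{Proofs of Theorem \ref{counter} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{counter}]
(i) This part uses only Lemma \ref{moments} and its consequence \eqref{ratio}. The sequence is positive and strictly increasing, and $\gamma_{n+1}/\gamma_n\to\infty$, so (A1) holds. By \eqref{asym},
\[
\delta_{2j}=0,\qquad\delta_{2j+1}\sim-\tfrac34\ell_{2j},\qquad u_{n+2}-u_n\sim2\ell_n .
\]
So (A2) holds and $\Delta_2=3/8<1/2$.

Now let $n$ be even, and let $z$ be either $\gamma_n$ or $\gamma_{n+1}$. By Lemma \ref{moments} and \eqref{asym},
\begin{align*}
\log(z/r_n)&\ge u_n-v_n+o(1)\sim\ell_n/2,\\
\log(r_{n+1}/z)&\ge v_{n+1}-u(n+\tfrac14)+o(1)\sim\ell_n/4 .
\end{align*}
Thus $r_n/z\to0$ and $z/r_{n+1}\to0$. By \eqref{ratio},
\[
\Big\|\frac{K_z}{e_n(z)}-e_n\Big\|^2=\sum_{k\ne n}\Big|\frac{e_k(z)}{e_n(z)}\Big|^2\longrightarrow0 .
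\]
As $e_n(z)>0$, both $\Bbbk_{\gamma_n}$ and $\Bbbk_{\gamma_{n+1}}$ equal $e_n+o(1)$ in norm. Their difference tends to $0$, so the lower Riesz bound fails.

\smallskip
(ii) Here $\delta_n=v_{n+1}-u_n+c\sim\ell_n/2$, so $\Delta_N=1/2$ for every $N$. Condition (1) holds because $\gamma_{n+1}/\gamma_n\ge\e^{2h_0}$. Also $\eta_n=h_n+c$, which is positive for large $n$. So (2) holds, and the upper limit in (3) equals $Nc$. It remains to apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Condition (A1) is (1). By (2) and \eqref{asym}, $|\delta_n|\le(\frac12+o(1))\ell_n$. This gives (A2) and $\Delta_N\le1/2$.

(ii) If $\Delta_N<1/2$, then by \eqref{asym},
\[
\Big|\sum_{k=n+1}^{n+N}\eta_k\Big|-\sum_{k=n+1}^{n+N}h_k\le\Big(\Delta_N-\frac12+o(1)\Big)N\ell_n\longrightarrow-\infty .
\]
So (3) holds, and for $N=1$ so does (2). Theorem \ref{main} gives both assertions.
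\end{proof}

\section{Final remarks}

\begin{rem}
The form of $\varphi$ was used in the proof of Theorem \ref{main} only through Lemma \ref{moments}. Let $\varphi$ be any continuous radial weight such that $\cF^2_\varphi$ contains the polynomials and $\inf_nr_{n+1}/r_n>1$. The same proof shows that $\cK_\Gamma$ is a Riesz basis if and only if (1), $(2')$ and $(3')$ hold.
\end{rem}

\begin{rem}
Let $0<\beta<1$. By \cite[Theorem 1.2]{KO}, if $\cK_\Gamma$ is a Riesz basis, then any data of size $O(\e^{\varphi(\gamma_n)})$ on $\Gamma$ should be interpolated by an entire function of size $O(\e^{\varphi})$. This also fails.

Take $\gamma_n=\e^{u(n+1/4)}$. Then $\Delta_1=1/4$, so $\cK_\Gamma$ is a Riesz basis by Corollary \ref{cor}. Let $f$ be entire with $|f|\le\e^\varphi$. Cauchy's inequality on $|z|=\e^{u_{k-1}}$ bounds its $k$-th Taylor coefficient by $\exp(-\beta u_{k-1}^{1+\beta})$. With $y=n+1/4$, this gives
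\[
|f(\gamma_n)|\,\e^{-\varphi(\gamma_n)}\le\sum_{k\ge0}\exp\Big(-\int_y^{k-1}\big(u(x)-u(y)\big)\dd x\Big).
\]
We have $|k-1-y|\ge1/4$, and $|u(x)-u(y)|\gtrsim\ell_n$ when $|x-y|\ge1/8$. So each integral is $\gtrsim\ell_n|k-1-y|$, and the sum tends to $0$ as $n\to\infty$. Hence the data $\e^{\varphi(\gamma_n)}$ cannot be interpolated.
\end{rem}

\end{document}
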